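\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newcommand{\qed}{\hfill $\Box$}
\newcommand{\supp}{\operatorname{supp}}
\title{Almost all cyclotomic coefficients of squarefree index are large}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Maier proved in 1990 that, for any function $f(n)\to0$ and almost all $n$, at least one coefficient of the cyclotomic polynomial $\Phi_n(x)$ exceeds $n^{f(n)}$ in absolute value. We prove that for almost all squarefree $n$ this holds for all but $o(\varphi(n))$ of the coefficients. The bound is best possible. It follows that among the coefficients of all cyclotomic polynomials, ordered by the index $n$, every non-zero integer has density zero, while $0$ has density $1-\prod_p(1-(p+1)^{-2})=0.2241\ldots$.
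\end{abstract}

\section{Introduction}
Write the $n$th cyclotomic polynomial as
$$\Phi_n(x)=\sum_{t=0}^{\varphi(n)}a_n(t)x^t,$$
and put $a_n(t)=0$ for all other integers $t$. Let $A(n)=\max_t|a_n(t)|$ be its {\it height} and $\theta(n)$ the number of its non-zero coefficients. For $n<105$ the only coefficients are $0$ and $\pm1$, and D.~H. Lehmer \cite{DL} described this smallness as a conspiracy of the primitive roots of unity.

Much is known about how badly the conspiracy can fail at a single coefficient. Every integer occurs as a coefficient \cite{Suzuki}. For primes $p<q<r$, Gallot and Moree \cite{GM} disproved Beiter's conjecture $A(pqr)\le(p+1)/2$ and proposed the bound $2p/3$, which has since been proved \cite{JMRSV}. For large heights when $n$ has more prime factors see \cite{BPV,KMW,M2}. Erd\H{o}s conjectured that $A(n)\to\infty$ for almost all $n$, and this was settled in a strong form in \cite{M1,M3}.

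\begin{Thm}\label{maier} {\rm (Helmut Maier, 1990 and 1996).}
If $f(n)\to0$ and $g(n)\to\infty$, then $n^{f(n)}<A(n)<n^{g(n)}$ for almost all $n$.
\end{Thm}

Lower bounds of this kind come from a large value of $\Phi_n$ in the closed unit disc. They leave open the possibility that nearly all coefficients are still $0$ or $\pm1$. For squarefree $n$ even $\theta(n)$ seems to have been understood only with two prime factors \cite{Carlitz,Fouvry}; with three, Bzd\c{e}ga \cite{Bz} proved $\theta(n)>n^{1/3}$. The value distribution found in \cite{GMH} concerns a fixed position $t$. See Sanna \cite{Sanna} for a survey.

Our main result determines the size of a typical coefficient. Since $\Phi_{np}(x)=\Phi_n(x^p)$ when $p\mid n$, it is enough to consider squarefree $n$.

\begin{Thm}\label{main}
For every $\epsilon>0$ there is a $\kappa>0$ such that, for large $X$, all but at most $\epsilon X$ of the squarefree integers $n\le X$ satisfy
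$$\#\{0\le t\le\varphi(n):\ |a_n(t)|\le n^{\kappa}\}\le\epsilon\varphi(n).$$
\end{Thm}

Thus, with $f$ and $g$ as in Theorem \ref{maier}, almost all squarefree $n$ satisfy
$$n^{f(n)}<|a_n(t)|<n^{g(n)}$$
for all but $o(\varphi(n))$ values $0\le t\le\varphi(n)$. In particular $\theta(n)\sim\varphi(n)$ for these $n$. The function $f$ cannot be replaced by a positive constant (see the end of Section 6). For unrestricted $n$ we obtain the following.

\begin{Thm}\label{density}
As $X\to\infty$, the proportion of pairs $(n,t)$ with $n\le X$ and $0\le t\le\varphi(n)$ for which $a_n(t)=0$ tends to
$$1-\prod_p\Big(1-\frac1{(p+1)^2}\Big)=0.2241\ldots.$$
For every fixed $T$ the proportion with $0<|a_n(t)|\le T$ tends to zero.
\end{Thm}

The proof has three parts. In Section 3 we show that certain sums of the supports of $\Phi_l$ and of its cofactor in $1-x^l$ typically meet every residue class modulo $l$. In Section 4 we treat $k=lq_1q_2q_3$, where the $q_i$ are very large random primes. Along a progression of difference $l$, the coefficients of $\Phi_k$ behave like sums of a step function over a rotation of the torus. We split these sums into nearly independent contributions from different scales, an idea that goes back to Kesten \cite{Kesten}. In Section 5 we insert the remaining prime factors of $n$ one at a time. Each insertion uses a second polynomial $\Phi_k$, built from much smaller prime factors of $n$.

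\subsection{Some identities and standard results}
Put $\Psi_n(x)=(1-x^n)/\Phi_n(x)$ and let $H(n)$ be its height. The set of exponents occurring in a polynomial $f$ is $\supp f$. A bar denotes a modular inverse, $\|\cdot\|$ the distance to the nearest integer (the maximum over the coordinates for a vector), and $\tau$ the divisor function. For a prime $p\nmid n$ and for squarefree $lL$ we have
\begin{equation}\label{one}
(1-x^n)\Phi_{np}(x)=\Phi_n(x^p)\Psi_n(x),\qquad \Psi_{np}(x)=\Psi_n(x^p)\Phi_n(x),
\end{equation}
\begin{equation}\label{two}
\Phi_{lL}(x)=\prod_{d\mid L}\Phi_l(x^d)^{\mu(L/d)}.
\end{equation}
The polynomial $K(x)=\Phi_l(x^L)/\Phi_{lL}(x)$ has degree $\varphi(l)(L-\varphi(L))$. Hence
\begin{equation}\label{three}
\Psi_{lL}(x)=\Psi_l(x^L)K(x),\quad K(0)\ne0,\quad \deg K<L\quad\text{ if }\sum_{p\mid L}\frac1p\le\frac1l.
\end{equation}
Let $c_l(y)$ be the coefficients of $\Psi_l$, extended to $\mathbb Z$ with period $l$. As in Kaplan's work \cite{Kaplan}, (\ref{one}) gives
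\begin{equation}\label{four}
a_{lq}(y)=\sum_{e\le y/q}a_l(e)c_l(y-eq).
\end{equation}

We use the Brun--Titchmarsh inequality $\pi(y;d,a)\le 2y/(\varphi(d)\log(y/d))$ and the following result \cite{Rogozin}.

\begin{Lem}\label{KR} {\rm (Kolmogorov and Rogozin).}
Let $Z_1,\ldots,Z_S$ be independent real random variables and let $\lambda>0$. Suppose that $Z_\nu$ lies in any closed interval of length $\lambda$ with probability at most $1-c_\nu$. Then $\sum Z_\nu$ lies in any such interval with probability $O((\sum c_\nu)^{-1/2})$.
\end{Lem}

\section{Random squarefree integers}
Let $m$ be the random squarefree integer which each prime $p\le X$ divides, independently, with probability $1/(p+1)$. Each possible value $m_0$ has probability $\asymp1/(m_0\log X)$, and $\mathbb P(d\mid m)\le1/d$. Let $m(z)$ be the product of the prime factors of $m$ up to $z$. The mean of $m(z)^{1/\log z}$ is bounded, and that of $\sum_{p\mid m,\,p>z}1/p$ is $O(1/z)$. Therefore
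\begin{equation}\label{five}
\mathbb P(m(z)>z^u)\ll e^{-u},\qquad \mathbb P\Big(\sum_{p\mid m,\ p>z}\frac1p>z^{-1/2}\Big)\ll z^{-1/2}.
\end{equation}

A random unit modulo $d$ is {\it $\Gamma$-spread} if it takes each value with probability at most $\Gamma/\varphi(d)$. Suppose we are given that $m$ has exactly one prime factor $q$ in $(Q,Q^2]$, and are also given its other prime factors. Then $q$ has probability proportional to $1/q$. By Brun--Titchmarsh it is $O(1)$-spread modulo every $d\le Q^{1/2}$.

\begin{Lem}\label{pattern}
Let $c,\epsilon>0$. There is a $J=J(c,\epsilon)$ with the following property. Let $B\ge1$ and $0<\gamma\le1$. Suppose that for large $z$ the event ${\cal G}(z)$ has probability at least $c$ and depends only on the prime factors of $m$ in $(z,z^B]$. Then there are numbers $z_j=X^{\gamma_j}$, $1\le j\le J$, with constants $0<\gamma_j\le\gamma/B$, such that the intervals $(z_j,z_j^B]$ are disjoint and, for large $X$, with probability at least $1-\epsilon$ some $z_j$ satisfies both ${\cal G}(z_j)$ and $m(z_j)\le z_j$.
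\end{Lem}
{\it Proof}. Take a large integer $u$, and put $J=u^2$ and $\gamma_j=\gamma(Bu)^{-j}$. The events ``${\cal G}(z_j)$ holds and $m$ has no prime factor in $(z_j^{1/u},z_j]$'' are independent and have probability $\gg c/u$. So one of them occurs, except with probability at most $\epsilon/2$. By (\ref{five}), the probability that $m(z_j^{1/u})>z_j$ for some $j$ is $O(u^2e^{-u})$. \qed\\

When applying this lemma we always select the least such $z_j$. The selection then tells us nothing about the prime factors above $z_j$ beyond ${\cal G}(z_j)$.

\section{The supports of $\Phi_l$ and $\Psi_l$}
\begin{Lem}\label{weak}
Let $l=m(z)$. Except with probability $O((\log z)^{-c})$, where $c>0$ is absolute, we have $\tau(l)\le\log z$ and $\theta(l)\ge l\exp(-(\log z)^{4/5})$.
\end{Lem}
{\it Proof}. Put $\Lambda=\log\log z$ and $\varepsilon=\exp(-3\Lambda^2)$. By Chernoff's inequality we may assume that $l$ has at most $1.1\Lambda$ prime factors. Then $\tau:=\tau(l)\le(\log z)^{0.77}$. Write $l=l_0L$ with $l_0=m(\log z)$, so that $l_0\tau\le\exp(2\Lambda^2)$.

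We may also assume that $\|h\bar e/p\|>2\varepsilon$ whenever $p$ is prime, $pe\mid L$, $e>p$, $p\nmid h$ and $1\le h\le\exp(2\Lambda^2)$. Indeed, for given $p$ and $h$ the offending $e$ lie in at most $4\varepsilon p$ classes modulo $p$. Summing $1/(pe)$ over $p<e\le z^{2\Lambda}$ bounds the probability of a violation by $O(\varepsilon\Lambda^2e^{2\Lambda^2}\log z)$.

Let $y=a+1/2$, where $a\equiv1\pmod{l_0}$ and $a\equiv l_0h_p\pmod p$ for $p\mid L$. Choose the $h_p\in\{0,\ldots,\tau\}$ in decreasing order of $p$, so that $\|y/e\|\ge\varepsilon$ for all composite $e\mid L$. This is possible, as each $e$ with least prime factor $p$ excludes at most one value of $h_p$.

We claim that $\|y/e\|\ge\exp(-5\Lambda^2)$ if $e\mid l$ and $\mu(e)=1$. Write $e=e_0e_1$ with $e_0\mid l_0$ and $e_1\mid L$. If $e_1$ is not prime, then $\|y/e\|\ge\|y/e_1\|/e_0\ge\varepsilon/l_0$. If $e_1=p$, then $e_0>1$ and $a=l_0h_p+pj$ with $(j,e_0)=1$. So $\|y/e\|\ge1/(2e_0)$ when $p>4l_0\tau$, and otherwise $\|y/e\|\ge1/(2e)$ suffices. This proves the claim. Also $\|y/p\|\le2l_0\tau/p$ for $p\mid L$.

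Now consider the polynomial
$$G(x)=\prod_{e\mid l,\ \mu(e)=1}(1-x^{l/e})\Big/\prod_{p\mid l}(1-x^{l/p}).$$
By the above, $|G(\exp(2\pi iy/l))|\ge l\exp(-O(\tau\Lambda^2))$. As $G$ is $\pm\Phi_l$ times fewer than $\tau$ binomials, it has at most $2^\tau\theta(l)$ terms and degree at most $\tau l$. In a representation $t=\sum_{p\mid l}u_pl/p$ each $u_p$ is determined modulo $p$. So the coefficients of $G$ are at most $2^\tau(\tau+1)^{1.1\Lambda}$ in absolute value. Hence $\theta(l)\ge l\exp(-O(\tau\Lambda^2))$. \qed\\

A set of integers {\it covers} $d$ if it meets every class modulo $d$. For $l_0\mid l_1$, a set $T$ {\it lifts} $l_0$ to $l_1$ if $S+T$ covers $l_1$ whenever $S$ covers $l_0$. Both notions are unaffected by multiplying the set by a unit.

\begin{Lem}\label{lift}
Let $l_0\mid l_1$ be squarefree, and let all prime factors of $l_1/l_0$ exceed $w$. Let $S_1,S_2,S_3$ each meet at least $l_1/Z$ classes modulo $l_1$. Suppose that $u_1$ is $\Gamma$-spread modulo $l_1$ given $S_1,S_2$, and that $u_2$ is so given $S_1,S_2,S_3,u_1$. Then $S_3+u_2(S_2+u_1S_1)$ lifts $l_0$ to $l_1$, except with probability $O(\Gamma^2\tau(l_1)Z^{3/2}w^{-1/2})$.
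\end{Lem}
{\it Proof}. For a measure $\nu$ on $\mathbb Z/l_1\mathbb Z$, let $F_d(\nu)$ be the sum of $|\hat\nu(\chi)|$ over the additive characters of order $d$. Let $\nu_i$ be the uniform probability measure on the classes met by $S_i$. Parseval's identity and Cauchy's inequality give $F_d(\nu_i)\le(Z\varphi(d))^{1/2}$. So for $\nu=\nu_3*u_2(\nu_2*u_1\nu_1)$ the mean of $F_d(\nu)$ is at most $\Gamma^2Z^{3/2}\varphi(d)^{-1/2}$. Thus $\sum_{d\mid l_1,\ d\nmid l_0}F_d(\nu)<1$, except with the stated probability.

If $S$ covers $l_0$, it carries a probability measure $\nu_0$ which is uniform modulo $l_0$. By Fourier inversion $\nu_0*\nu$ is positive everywhere. \qed

\begin{Lem}\label{cover}
With probability tending to $1$ as $z\to\infty$, the support of $\Psi_{m(z)}$ covers $m(\exp((\log z)^{9/10}))$.
\end{Lem}
{\it Proof}. Define $w_i$ by $\log\log w_i=1.02^i$. For large $i$, {\it stage} $i$ uses the numbers $y=w_{i+1}^{\,i^{2j}}$ with $0\le j<i^2$. The intervals $(y,y^{20i}]$ are disjoint and lie in $(w_{i+1},w_{i+2}]$. Call $y$ {\it marked} if $m$ has exactly one prime factor $p_y$ in $(y,y^{20i}]$, and $y^{2i}<p_y\le y^{4i}$. These events are independent and have probability $\gg1/i$.

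So, except with probability $O(e^{-ci})$, stage $i$ has at least four marked numbers and, by (\ref{five}), each of its numbers $y$ satisfies
$$m(y)\le y^i,\qquad \sum_{p\mid m,\ p>y^{20i}}\frac1p\le y^{-10i},$$
and the conclusion of Lemma \ref{weak}. Assume this for $i_0\le i\le i_1$, where $i_0$ is large and fixed, and $i_1$ is the last index with $w_{i_1+2}\le z$.

Put $l=m(z)$. At a marked $y$ no two terms of the product $\Psi_{m(y)}(x^{p_y})\Phi_{m(y)}(x)$ have the same exponent, and (\ref{three}) applies to $m(y)p_y$. By (\ref{one}) and induction, $\supp\Psi_l$ contains the sumset, over all marked $y$, of the sets
$$\frac{l}{m(y)p_y}\,\supp\Phi_{m(y)}.$$
Each of these sets contains $0$.

Consider the first three marked numbers of stage $i$. Up to a unit modulo $m(w_{i+1})$, the sum of their sets has the form in Lemma \ref{lift}. Here $u_1$ and $u_2$ are the second and third primes $p_y$, each multiplied by a unit which depends only on smaller primes. They are $O(1)$-spread, also when we condition on which numbers are marked. We may take $w=w_i$ and $Z=\exp((\log w_{i+2})^{4/5})=w_i^{o(1)}$. So this sum lifts $m(w_i)$ to $m(w_{i+1})$, except with probability $O(w_i^{-1/3})$.

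The fourth set of each stage contains $\{0,u\}$ with $u$ a unit modulo $m(w_{i_0})$, because $a_n(1)\ne0$ for squarefree $n$. Adding such a pair enlarges every proper non-empty set of residues. Hence the fourth sets together cover $m(w_{i_0})$ once $z$ is large in terms of $i_0$.

Thus $\supp\Psi_l$ covers $m(w_{i_1+1})$, except with probability $O(e^{-ci_0})$. Finally, $\log w_{i_1+1}\ge(\log z)^{9/10}$. \qed\\

The next lemma uses the classical device of evaluating near a real point when many prime factors are close together, cf. \cite{BPV,M2}.

\begin{Lem}\label{height}
Fix $0<\delta<1$ and an even $D\ge200/\delta$. Let $l=l_0L$ be squarefree, where $l_0\le z$, $\varphi(l_0)\ge\delta l_0$, and $L$ is a product of $D$ primes in $(z,z^{5/4}]$. Then $H(l)\ge l^{20}$ for large $z$.
\end{Lem}
{\it Proof}. Put $y=\exp(-z^{-3})$, so that $1-y^d\asymp\min(1,d/z^3)$. Since $l\le z^{1+5D/4}$,
$$\Phi_L(y)=\prod_{d\mid L}(1-y^d)^{\mu(d)}\ll z^{2D-D(D-1)/4}\le l^{-D/6}.$$
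Comparing roots gives $\prod_{x^{l_0}=y}|\Phi_l(x)|=\Phi_L(y)^{\varphi(l_0)}$. For one of these $x$ we therefore have $|\Psi_l(x)|=(1-y^L)/|\Phi_l(x)|\gg l^{\delta D/6}$. On the other hand $|\Psi_l(x)|\le lH(l)$. \qed\\

Call a squarefree $l$ {\it admissible} if $H(l)\ge l^{20}$ and, for some $z$ at least as large as its prime factors, the conclusions of Lemmas \ref{weak} and \ref{cover} hold with $m=l$.

\section{Adjoining three large primes}
Put $I=[-k,k)\cap\mathbb Z$. We call $k$ {\it $(M,\eta)$-robust at level $T$} if there are
\begin{itemize}
\item a set ${\cal E}\subset I$ with $|{\cal E}|\le\eta k$,
\item a set ${\cal B}\subset I^2$ which contains the diagonal and has $|{\cal B}|\le\eta k^2$,
\item a random integer $h\in[0,\eta k]$,
\end{itemize}
with the following property. Let ${\cal T}\subset I\setminus{\cal E}$ have at most $M$ elements, no two distinct ones forming a pair in ${\cal B}$. Let $\lambda_t$ $(t\in{\cal T})$ be any integers. Then, with probability at least $1-\eta$,
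\begin{equation}\label{robust}
\Big|\sum_{t\in{\cal T}}\lambda_ta_k(t+h)\Big|>T,\quad\text{or else}\quad\lambda_t=0\text{ whenever }0\le t+h\le\varphi(k).
\end{equation}
Taking ${\cal T}=\{t\}$ and averaging over $t$, we see that such a $\Phi_k$ has at most $3\eta k$ coefficients of absolute value at most $T$.

\begin{Prop}\label{kernel}
Given $M,\eta,\Gamma$ there is a $C_0$ with the following property. Let $l$ be admissible and large. Let $q_1\ge l^{C_0}$, $q_2\ge q_1^2$ and $q_3>q_2$ be random primes such that, given its predecessors, $q_i$ is $\Gamma$-spread modulo $lq_1\cdots q_{i-1}$. Then $k=lq_1q_2q_3$ is $(M,\eta)$-robust at level $l^2$ with probability at least $1-\eta$.
\end{Prop}

The proof occupies this section. We choose $c>0$ small in terms of $M,\eta,\Gamma$, then $S$ large, and put $C_0=100^{4S+5}$ and $Y_j=l^{100^j}$. Here $o(1)$ refers to $l\to\infty$, and implied constants may depend on $\Gamma$.

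\subsection{Separating the scales}
Put $L=q_1q_2q_3$, $D_i=k/q_i$ and $\xi_i(t)=t\overline{D_i}/q_i\in\mathbb R/\mathbb Z$. By the Chinese remainder theorem,
\begin{equation}\label{sum}
\xi_1(t)+\xi_2(t)+\xi_3(t)+t\bar L/l\equiv t/k\pmod1.
\end{equation}
Put $\alpha=(\xi_1(l),\xi_2(l))$. As $q_3$ is spread, with probability $1-o(1)$ we have $\|v\cdot\alpha\|\ge l^{-1}|v|^{-3}$ for all $v\in\mathbb Z^2$ with $0<|v|\le q_1^{1/5}$. The Erd\H{o}s--Tur\'an--Koksma inequality \cite{DT} bounds the discrepancy of $U$ consecutive multiples of $\alpha$ by
$$O\Big(\frac1K+\frac1U\sum_{0<|v|\le K}\frac1{(1+|v_1|)(1+|v_2|)\|v\cdot\alpha\|}\Big).$$
Taking $K=U^{1/5}$, we may assume that this discrepancy is at most $U^{-1/6}$ for $Y_2\le U\le q_1$. All counts of multiples of $\alpha$ below follow from this.

For $1\le\nu\le S$ put
$$\varepsilon_\nu=1/Y_{4\nu+1},\qquad {\cal U}_\nu=\{1\le u\le Y_{4\nu+4}:\ \|u\alpha\|\le\varepsilon_\nu\}.$$
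Then $|{\cal U}_\nu|\sim4\varepsilon_\nu^2Y_{4\nu+4}$. Our random shift is $h=h_1+\cdots+h_S$, where the $h_\nu$ are independent and uniform in $l\,{\cal U}_\nu$. Note that $h\le q_1$. We also fix $U_\nu\in(Y_{4\nu+2},2Y_{4\nu+2}]$ with $\|U_\nu\alpha\|\le\varepsilon_\nu^2$.

For a multiple $g$ of $l$ put $|g|_*=\max(\|\xi_1(g)\|,\|\xi_2(g)\|,|g|/k)$. We claim that, for $|g|,|ul|\le k$,
\begin{equation}\label{sparse}
(1-x^{ul})(1-x^g)\Phi_k(x)\ \text{ has }\ O(l^4|u|\,|g|_*k)\ \text{ terms}.
\end{equation}
Indeed, $g=\sum v_iD_i$ with integers $v_i\ll q_i|g|_*$. By (\ref{one}) and (\ref{two}), $(1-x^l)(1-x^{D_i})\Phi_k(x)$ is a polynomial in $x^{q_i}$ times one with at most $l^4$ terms. So $(1-x^{ul})(1-x^{v_iD_i})\Phi_k(x)$ is supported on at most $l^4|uv_i|$ classes modulo $q_i$, which gives (\ref{sparse}).

Apply (\ref{sparse}) with $g=h_\nu$ and $ul=h_1+\cdots+h_{\nu-1}$. Since $l^4Y_{4\nu}\varepsilon_\nu=o(1)$, all but $o(k)$ of the $t\in I$ satisfy
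\begin{equation}\label{additive}
a_k(t+h)-a_k(t)=\sum_{\nu=1}^S\big(a_k(t+h_\nu)-a_k(t)\big)\quad\text{with probability }1-o(1).
\end{equation}
We put the other $t$ into ${\cal E}$, together with those having $\|t/L\|<1/l$. We call $\lfloor t/L\rfloor$ the {\it block} of $t$. For $t\notin{\cal E}$, none of the shifts below changes the block.

\subsection{Isolating single terms}
Let $1\le\nu\le S$ and $1\le N\le l^7$. Put
$$\sigma=\Big(\frac c{NY_{4\nu+2}}\Big)^{1/2},\qquad V_i=\lfloor\sigma q_i\rfloor,\qquad T_i=x^{V_iD_i},$$
$$\Pi=(1-x^{U_\nu l})\,T_3^{-3}(T_1-T_2)(T_2-T_3)(T_3-T_1).$$
Apart from its first factor, $\Pi$ is a signed sum of six monomials $x^g$ with $g\ll k/q_1$ and $|g|_*\ll\sigma$. Replace each by some $x^{ul}$ with $1\le u\le Y_{4\nu+3}$ and $|g-ul|_*\le Y_{4\nu+2}^{-2}$, and call the result $\Pi'$. Each of the twelve monomials of $\Pi'$ is an $x^{ul}$ such that translation by $u$ changes ${\cal U}_\nu$ in a proportion $o(1)$.

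By (\ref{sparse}), the $t$ at which $\Pi\Phi_k$ and $\Pi'\Phi_k$ have different coefficients for some $\nu$ and $N$ number $o(k)$. Enlarging ${\cal E}$ by $o(k)$ elements, we may assume that for $t\notin{\cal E}$ their coefficients at $t+ul$ agree for a proportion $1-o(1)$ of the $u\in{\cal U}_\nu$.

We now expand $\Pi\Phi_k$. We have
$$(T_1-T_2)(T_2-T_3)(T_3-T_1)=\sum\pm T_i(1-T_i)(1-T_{i'}),$$
summed over the six permutations $(i,i',i'')$ of $(1,2,3)$. By (\ref{two}), the product $(1-x^l)(1-x^{D_i})(1-x^{D_{i'}})\Phi_k(x)$ equals
\begin{equation}\label{expand}
\Psi_l(x)\Phi_l(x^{q_1})\Phi_l(x^{q_2})\Phi_l(x^{q_3})\Psi_l(x^{L/q_i})\Psi_l(x^{L/q_{i'}})\,\Phi_{lq_{i''}}(x^{q_iq_{i'}}).
\end{equation}
A {\it type} is a permutation together with indices $\beta_0,\ldots,\beta_5\in[0,l)$ for the first six factors of (\ref{expand}). There are at most $l^7$ types. A {\it term} is a type together with an integer $0\le j<U_\nu$. Put
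$$b=\beta_0+jl+\beta_1q_1+\beta_2q_2+\beta_3q_3.$$
The term is {\it active} at $t$ if
$$t-b-\beta_4L/q_i-\beta_5L/q_{i'}-V_iD_i+3V_3D_3=vD_i+v'D_{i'}+yq_iq_{i'}$$
for some (necessarily unique) integers $0\le v<V_i$, $0\le v'<V_{i'}$ and $y$. This says that $(\xi_i,\xi_{i'})(t-b)$ lies in a certain rectangle with sides $\sim\sigma$, which is within $O(\sigma)$ of $(-\beta_4\overline{q_i}/l,\,-\beta_5\overline{q_{i'}}/l)$.

The coefficient of $x^t$ in $\Pi\Phi_k$ is a sum over the active terms. Each contributes $\pm a_{lq_{i''}}(y)$ times the six coefficients indexed by the $\beta$'s. For $t\notin{\cal E}$ the integer $\lfloor y/q_{i''}\rfloor$ is the block $J$ of $t$, and (\ref{four}) gives
\begin{equation}\label{partial}
a_{lq_{i''}}(y)=\sum_{e\le J}a_l(e)c_l(y-eq_{i''}).
\end{equation}
So the contribution depends only on the type, on $J$, and on the residues of $t,q_1,q_2,q_3$ modulo $l$. We call it the {\it weight} of the type at $t$, and define it by the same formula for all $t$. Rank the types so that their weights satisfy $|w_t(1)|\ge|w_t(2)|\ge\cdots$. Let $W_t$ be the maximum of $\rho^2|w_t(\rho)|$, attained at $\rho=N_t$.

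\begin{Lem}\label{heavy}
With probability $1-o(1)$ we have $W_t\ge l^{20}$ whenever $0\le J<\varphi(l)$.
\end{Lem}
{\it Proof}. The polynomial $\sum_{e\le J}a_l(e)x^e$ is non-zero of degree less than $\varphi(l)$. So neither it nor $\Psi_l$ vanishes at a primitive $l$th root of unity. Hence the right side of (\ref{partial}) is non-zero for some class $y$ modulo $l$. Choose $\beta_4$ with $|c_l(\beta_4)|=H(l)$, and $\beta_5=0$. Since $l$ is admissible, Lemma \ref{lift} shows that
$$\supp\Psi_l+q_1\supp\Phi_l+q_2\supp\Phi_l+q_3\supp\Phi_l$$
covers $l$ with probability $1-o(1)$. We can then choose $\beta_0,\ldots,\beta_3$ in these supports so that $y$ lies in the required class. \qed\\

Terms of high weight are often active. Fix $t$ and a type. By (\ref{sum}) there is a square of side $\sigma/3$ such that the term with index $j$ is active at $t+ul$, for $1\le u\le Y_{4\nu+4}$, whenever $(u-j)\alpha$ lies in that square. For $(4+o(1))\varepsilon_\nu^2U_\nu$ values of $j$, the translate of the square by $j\alpha$ lies in $[-\varepsilon_\nu,\varepsilon_\nu]^2$. Each such translate contains $u\alpha$ for $(1+o(1))Y_{4\nu+4}\sigma^2/9$ values of $u$. As $NU_\nu\sigma^2\ge c$, we conclude that for $t\notin{\cal E}$
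\begin{equation}\label{first}
\frac1{|{\cal U}_\nu|}\sum_{u\in{\cal U}_\nu}\#\{\text{terms of rank }\le N\text{ active at }t+ul\}\ge\frac c{10}.
\end{equation}

\subsection{Collisions}
Given $t$ and $t'$, define activity using $N=N_t$, and put
$$C_\nu(t,t')=\sum\min(1,N^2/\rho'^2).$$
The sum runs over all pairs consisting of a term of rank at most $N$ which is active at $t$, and a term of any rank $\rho'$ which is active at $t'$. If $t=t'$, the two terms must be distinct.

\begin{Lem}\label{collide}
The mean of $C_\nu(t,t')$ over distinct $t,t'\in[-k,2k)$ is $O(c^2)$. After an event of probability $o(1)$ is removed, the mean of $C_\nu(t,t)$ over $t\in[-k,2k)$ and over the primes $q_i$ is $O(c^2)+o(1)$.
\end{Lem}
{\it Proof}. For upper bounds we may allow all $j<2Y$, where $Y=Y_{4\nu+2}$. Fix the blocks of $t,t'$ and the residues of $t,t',q_1,q_2,q_3$ modulo $l$. This fixes the ranks and $\sigma$. Within one class modulo $l$ and one interval of length $\sigma k$, a given term is active at a proportion $O(\sigma^2)$ of the integers. Since
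$$\sum_{\rho'}\min(1,N^2/\rho'^2)\le2N\quad\text{and}\quad NY\sigma^2=c,$$
the first assertion follows.

For the second assertion, remove the event that $q_1\mid b_0+b_2q_2$ for some $0<|b_0|\le q_1^{1/2}$ and $|b_2|<l$. Fix also $t/k$ to within $\sigma$. Let $b^*=b_0+b_1q_1+b_2q_2+b_3q_3$ be the difference of the numbers $b$ of two distinct terms, where $b_0$ is the difference of their numbers $\beta_0+jl$.

If a term is active, then two of the $\xi_i(t-b)$ are known to within $O(\sigma)$, and so by (\ref{sum}) all three are. So if both terms are active, the point
$$(\xi_1(b^*),\xi_2(b^*))=\Big(\frac{\bar l((b_0\overline{q_2}+b_2)\overline{q_3}+b_3\overline{q_2})}{q_1},\ \frac{\bar l((b_0\overline{q_1}+b_1)\overline{q_3}+b_3\overline{q_1})}{q_2}\Big)$$
lies in a square of side $O(\sigma)$ determined by the fixed data. We bound the probability of this. Each bound is understood jointly with the prescribed residues of the $q_i$ modulo $l$, and relative to $\varphi(l)^{-3}$. This is what the spreading hypothesis provides.

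If $b_0\ne0$, the point is an injective function of $q_3$ modulo $q_1q_2$. The probability is then $O(\sigma^2)$, and these pairs contribute $O(c^2)$ as before.

Each term has at most $l^7$ partners with $b_0=0$. If $b_1$ or $b_2$ is non-zero, the randomness of $q_3$ gives probability $O(\sigma)$. If only $b_3$ is non-zero, that of $q_2$ does. Suppose that all $b_i$ vanish. If the two terms have the same $i''$, their rectangles are disjoint. If not, they prescribe all three $\xi_i(t-b)$, and (\ref{sum}) confines $t$ to a proportion $O(l\sigma)$ of its block. So the pairs with $b_0=0$ contribute $O(l^8\sigma)=o(1)$. \qed\\

\noindent{\it Proof of Proposition} \ref{kernel}. Let $C(t,t')$ be the mean of $C_\nu(t+ul,t'+ul)$ over $u\in{\cal U}_\nu$ and then over $\nu$. Let ${\cal B}$ consist of the diagonal and the pairs with $C(t,t')>c/(100M)$. Add to ${\cal E}$ all $t$ with $C(t,t)>c/(100M)$. For small $c$, Lemma \ref{collide} and Markov's inequality show that ${\cal B}$ and ${\cal E}$ have the required sizes with probability at least $1-\eta/2$.

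Let ${\cal T}$ and $\lambda_t$ be as in the definition, and put $F(g)=\sum\lambda_ta_k(t+g)$. We may assume that $\lambda_t\ne0$ for some $t$ whose block lies in $[0,\varphi(l))$, for otherwise the second alternative of (\ref{robust}) holds. Choose $t\in{\cal T}$ maximizing $|\lambda_t|W_t$, and put
$$N=N_t,\qquad w=|\lambda_t|W_t/N^2.$$
Lemma \ref{heavy} gives $w\ge l^6$. By construction,
$$|\lambda_tw_t(\rho)|\ge w\quad(\rho\le N),\qquad|\lambda_{t'}w_{t'}(\rho')|\le wN^2/\rho'^2\quad(t'\in{\cal T}).$$
Suppose that a term of rank at most $N$ is active at $t+ul$ and contributes less than $1/2$ to $\sum_{t'\in{\cal T}}C_\nu(t+ul,t'+ul)$. Then it is the only active term of such rank, and all other active terms together have size at most $w/2$. So $|\Pi F(ul)|\ge w/2$, where $x^g$ acts on $F$ as translation by $g$.

For at least half of the $\nu$, the mean of this collision sum over ${\cal U}_\nu$ is at most $c/50$. For these $\nu$, (\ref{first}) shows that $|\Pi'F(ul)|\ge l^6/2$ for a proportion at least
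$$c/10-2c/50-o(1)>c/20$$
of the $u\in{\cal U}_\nu$.

It follows that, for these $\nu$, the random variable $F(h_\nu)$ lies in no interval of length $2l^2$ with probability above $1-c/300$. Otherwise, as the twelve signs in $\Pi'$ sum to zero, we would have $|\Pi'F(ul)|\le12l^2$ outside a proportion $c/25+o(1)$ of ${\cal U}_\nu$. By (\ref{additive}) and Lemma \ref{KR},
$$\mathbb P(|F(h)|\le l^2)\ll(cS)^{-1/2}+o(1),$$
which is less than $\eta$ for large $S$. \qed

\section{Inserting the remaining primes}
\subsection{The model}
Fix a small $\delta>0$. Let $\Omega$ be the event that $m\le X^{1-\delta}$, that $\varphi(m)\ge\delta m$, and that all prime factors of $m$ are at most $(X/m)^{1-\delta}$. On $\Omega$, let $P$ be uniform among the primes in $(X/(2m),X/m]$. Off $\Omega$, let it be uniform among those in $(X/2,X]$. Given $m$, the prime $P$ is $\Gamma$-spread with $\Gamma\ll1/\delta$ modulo every $d\le X^{\delta/2}$. On $\Omega$ it is also $\Gamma$-spread modulo every prime factor of $m$.

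Take $D$ as in Lemma \ref{height} and $C_0$ as in Proposition \ref{kernel}. Put $Q_1=z^{2DC_0}$ and $Q_{i+1}=Q_i^{10}$. Let ${\cal F}(z)$ be the event that the prime factors of $m$ in $(z,Q_5]$ consist of exactly $D$ primes in $(z,z^{5/4}]$ and one prime $q_i\in(Q_i,Q_i^2]$ for each $1\le i\le4$. Its probability is bounded below as $z\to\infty$, so Lemma \ref{pattern} applies to it.

For the selected $z$ put $l=m(z^{5/4})\le z^{2D}$. By Lemmas \ref{weak}, \ref{cover} and \ref{height}, the probability that $\Omega$ holds and $l$ is not admissible is $o(1)$. Given $z$ and an admissible $l$, Proposition \ref{kernel} applies to $lq_1q_2q_3$. If $Q_5\le X^{\delta/2}$, it also applies to $lq_1q_2P$.

Let $\zeta(n,T)$ be the proportion of $0\le t\le\varphi(n)$ with $|a_n(t)|\le T$.

\begin{Prop}\label{insert}
Let $\gamma,\epsilon\in(0,1)$. There is a $\kappa>0$ such that, for large $X$, the following holds on $\Omega$ outside an event of probability at most $\epsilon$. If $m(X^\gamma)\mid m'\mid m$, if $p$ is a prime factor of $m/m'$ and if $n=m'P$, then
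$$\zeta(np,X^\kappa)\le\zeta(n,0)+\epsilon.$$
\end{Prop}

On $\Omega$ the number of pairs $(m',p)$ is bounded in terms of $\gamma$. In the proof, ``we may assume'' means that we discard an event of probability at most $\epsilon/20$, for all pairs together. The constants are chosen in the order given in Table 1.

\begin{center}
{\bf Table 1:} {\tt The order of the constants}\\[4pt]
\begin{tabular}{|c|l|}
\hline
constant & purpose\\
\hline
$M$ & expected number of hits, large in terms of $\delta,\gamma,\epsilon$\\
\hline
$\log z/\log X$ & scale above which denominators are cleared\\
\hline
$R,\ \alpha_0$ & step bound and density from the pigeonhole principle\\
\hline
$M',\ \eta$ & robustness required of $k$\\
\hline
$\kappa$ & scale at which such a $k$ is found\\
\hline
\end{tabular}
\end{center}

\subsection{A sparse factorization}
Consider the condition that, for every $v\ge0$, the integer $m$ has at most $\max(0,1.2(v-3))$ prime factors in $(z,z^{e^v}]$. Their number has mean at most $v+o(1)$. So by Chernoff's inequality a violation with $v>v_0$ has probability $O(e^{-cv_0})$, with $c>0$ absolute. Requiring no prime factors at all up to a large fixed $v$, we see that the whole condition has probability $\gg1$.

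Apply Lemma \ref{pattern} to the condition restricted to $v\le v_0$. As $J$ does not depend on $v_0$, we can take $v_0$ large. We may thus assume that the selected $z$ satisfies the whole condition, and that
$$l_1:=m(z)\le z.$$
We can make $\log z/\log X$ as small as we please, and we let the selection depend only on $m(X^\gamma)$.

The $i$th prime factor $p_i$ of $m$ above $z$ is at least $z^{20\cdot2^i}$. Also $\tau(m/l_1)\le(\log X/\log z)^{0.84}$. Writing $n=l_1L$ and $L=L'P$, we can therefore ensure that
\begin{equation}\label{few}
l_1^{\tau(L)}\le X^{\gamma/10}.
\end{equation}
We may also assume that
\begin{equation}\label{dissoc}
\sum_{d\mid L'}c_dd\ne0\quad\text{for integers }|c_d|\le z^2\text{ not all zero}.
\end{equation}
Indeed, if $p_1,\ldots,p_i$ is the shortest initial segment whose divisors admit such a relation, then $p_i$ is one of at most $z^{3\cdot2^i}$ numbers determined by $p_1,\ldots,p_{i-1}$. The probability that one of these is at least $z^{20\cdot2^i}$ and divides $m$ is $o(1)$.

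Let ${\cal D}=\{d\mid L:\ d<L,\ \mu(L/d)=1\}$. Its size is now bounded by a constant. Suppose that a set $E$ has density at least $a$ in a long interval, and that $g$ is small compared with its length. Cauchy's inequality, applied to $\lceil4/a\rceil$ translates, shows that $E\cap(E+jg)$ has density at least $a^2/2$ for some $1\le j\le4/a$. Iterating gives constants $R$ and $\alpha_0>0$ with the following property.
\begin{quote}
$(*)$ Let $E\subset[0,\varphi(np)]$ have density at least $\epsilon/2$, and let $g_i=o(np)$ be $|{\cal D}|+1$ integers. Then there are $1\le N_i\le R$ such that a proportion at least $\alpha_0$ of the $t$ satisfy $t-\sum e_iN_ig_i\in E$ for all $e_i\in\{0,1\}$.
\end{quote}

Now choose $M'$ large and $\eta$ small in terms of all the preceding constants. Apply Lemma \ref{pattern} to ${\cal F}$, with all intervals lying below every possible value of $z$. By Proposition \ref{kernel}, we may assume that the resulting $k=lq_1q_2q_3$ is $(M',\eta)$-robust at level $l^2$. Here $l\ge X^\kappa$ for a constant $\kappa>0$.

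Put $g_0=l_1/(kq_4)$. By (\ref{five}) we may assume that $\sum_{q\mid g_0}1/q\le1/(kq_4)$. Then (\ref{one}) and (\ref{three}) give
$$\Psi_{l_1}(x)=\Phi_k(x^{g_0})f_L(x),\qquad f_L(x)=\Psi_k(x^{g_0q_4})K(x),\qquad\deg K<g_0.$$
Since $q_4>2k+1$, the integers $i+sg_0$ with $i\in\supp f_L$ and $-k\le s<k$ are distinct, and any two differ by less than $l_1$. Put $g=g_0L$. Put $f_d=\Psi_{l_1}$ for $d\in{\cal D}$, and $f_d=\Phi_{l_1}$ for the other proper divisors $d$ of $L$. By (\ref{one}) and (\ref{two}),
\begin{equation}\label{factor}
(1-x^n)\prod_{d\in{\cal D}}(1-x^{l_1d})\cdot\Phi_{np}(x)=\Phi_n(x^p)\,\Phi_k(x^g)\prod_{d\mid L}f_d(x^d).
\end{equation}

A {\it label} is a tuple $w=((i_d)_{d\mid L},s)$, and its value is $[w]=\sum i_dd+sg$. Let ${\cal W}_0$ be the set of labels with $i_d\in\supp f_d$ and $0\le s\le\varphi(k)$. Let ${\cal W}$ be the larger set in which we allow $-k\le s<k$ and, for $d\in{\cal D}$, allow $i_d\in\supp f_d+l_1\{0,\ldots,R-1\}$. Put $W=|{\cal W}_0|$. Then
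$$W\le X^{\gamma/10},\qquad|{\cal W}|\le R'W,$$
by (\ref{few}), where $R'$ is a constant bounding $2R^{|{\cal D}|}/\delta$. It does not depend on $M'$ or $\eta$. Finally, put $Y=\lfloor Mp/W\rfloor$. Then $Y=o(p)$ and $WY/p=M+o(1)$.

\subsection{The labels modulo $p$}
The difference of two distinct labels has value $V+PU$, where
$$V=\sum_{d\mid L'}c_dd,\qquad U=\sum_{d\mid L'}c_{Pd}d.$$
Here the $c_d$ are not all zero, $|c_d|<Rl_1$ and $|c_L|<l_1$. Call the labels {\it tied} if $c_d=0$ for all $d\mid L'$. Their positions $[w]\bar n$ modulo $p$ differ by
\begin{equation}\label{position}
\overline{m'}(V\bar P+U).
\end{equation}
Call them {\it close} if this has a representative of absolute value at most $RY$.

\begin{Lem}\label{labels}
Outside an event of probability $o(1)$, every untied pair has $p\nmid V$, and the number of close tied pairs is $o(W)$.
\end{Lem}
{\it Proof}. The integers $U,V,m'$ are determined by prime factors of $m$ other than $p$. For non-negative $G$ we have
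$$\mathbb E\sum_{p\mid m}G(m/p,p)\le\sum_p\frac1p\,\mathbb E\,G(m,p).$$
So it suffices to fix these integers and sum $1/p$ over the offending primes $X^\gamma<p\le X$.

For an untied pair, $V\ne0$ by (\ref{dissoc}). There are $O(X^{\gamma/5})$ pairs, and each $V$ has $O(\log X)$ prime factors. This gives the first claim.

A tied pair is close only if $p\mid U-jm'$ for some $|j|\le RMp/W$. By (\ref{dissoc}) we have $U\ne0$, and
$$|U|\le(l_1-1)L'+\tau(L')Rl_1L'z^{-20}<m'.$$
So $U-jm'\ne0$. Splitting into dyadic ranges, the sum of $1/p$ over the offending primes is $O(\log^2X/W)$.

The polynomial $f_1$ has at least $\min(\theta(l_1),\theta(k))$ terms. By Lemma \ref{weak} this is at least $X^{\kappa/2}$, outside an event of probability $o(1)$. So there are $O(W^2X^{-\kappa/2})$ tied pairs, and Markov's inequality gives the second claim. \qed\\

Say that $w$ {\it hits $t$ within $Y'$} if $t=[w]+vn+jp$ with integers $0\le v<Y'$ and $j$. For $Y'\le RY$ this happens for a proportion $Y'/p$ of the $t$ modulo $p$. Below, $t$ is uniform in $[0,\varphi(np)]$, and so is asymptotically uniform modulo $p$.

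By Lemma \ref{labels}, the mean number of tied pairs which both hit $t$ is $o(1)$. Now fix $m$. If $P$ were a uniform unit modulo $p$, then by (\ref{position}) two untied labels would both hit $t$ with probability at most $Y'^2/(p(p-1))$. For the actual $P$, the mean of any non-negative function of $P$ modulo $p$ is at most $\Gamma$ times its uniform mean. We draw two conclusions.

First, the number of labels of ${\cal W}_0$ which hit $t$ within $Y$ has mean $M+o(1)$. Its variance in $t$ has expectation at most $\Gamma M+o(1)$. As $M$ is large, we may assume that this number is at least $(1-\epsilon/10)M$ outside a proportion $\epsilon/10$ of the $t$.

In a hit we have $-o(n)\le j\le\varphi(n)$. So the mean number of hits with $a_n(j)=0$ is at most $M\zeta(n,0)+o(1)$. Call $t$ {\it live} if some label of ${\cal W}_0$ hits it within $Y$ with $a_n(j)\ne0$. It follows that
\begin{equation}\label{live}
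\text{the proportion of $t$ which are not live is at most }\zeta(n,0)+\epsilon/2.
\end{equation}

Secondly, consider the labels of ${\cal W}$ which hit $t$ within $RY$. Call $t$ {\it regular} if there are at most $M'$ of them, none has $s\in{\cal E}$, and no two have $(s,s')\in{\cal B}$. The mean numbers of such labels, of those with $s\in{\cal E}$, and of pairs with $(s,s')\in{\cal B}$ are at most
$$R'RM+o(1),\qquad\eta R'RM+o(1),\qquad\Gamma\eta(R'RM)^2+o(1),$$
the last on average over $P$. By the choice of $M'$ and $\eta$, we may assume that all but a proportion $\alpha_0/4$ of the $t$ are regular.\\

\noindent{\it Proof of Proposition} \ref{insert}. Suppose that $\zeta(np,X^\kappa)>\zeta(n,0)+\epsilon$. By (\ref{live}), the set $E$ of live $t$ with $|a_{np}(t)|\le X^\kappa$ has density at least $\epsilon/2$. Apply $(*)$ with the steps $Yn$ and $l_1d$ $(d\in{\cal D})$. We obtain integers $N_0,N_d\le R$ and a set $E'\subset E$ of density at least $\alpha_0$. Let $F(t)$ be the coefficient of $x^t$ in
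$$(1-x^{N_0Yn})\prod_{d\in{\cal D}}(1-x^{N_dl_1d})\cdot\Phi_{np}(x).$$
Then $|F(t)|\le2^{|{\cal D}|+1}X^\kappa\le l^2$ on $E'$. On the other hand, (\ref{factor}) shows that for $0\le h\le\eta k$
$$F(t+hg)=\sum_w\lambda_wa_k(s+h).$$
Here $w$ runs over the labels of ${\cal W}$ which hit $t$ within $N_0Y$. The integer $\lambda_w$ is $a_n(j)$ times the product of the coefficients of $x^{i_d}$ in the $f_d$, where for $d\in{\cal D}$ the polynomial $f_d$ is first multiplied by $(1-x^{N_dl_1})/(1-x^{l_1})$. In particular, $\lambda_w$ does not depend on $h$.

Let $t$ be regular and suppose that $t+hg\in E'$. Then $t+hg$ is live. So some $w$ in the sum has $0\le s+h\le\varphi(k)$, $a_n(j)\ne0$ and all $i_d\in\supp f_d$. Since $\deg\Psi_{l_1}<l_1$, this gives $\lambda_w\ne0$. Thus both alternatives of (\ref{robust}) fail.

For the random shift $h$ attached to $k$, this has probability at most $\eta$. As $hg\le n$, averaging over $t$ and $h$ gives $\alpha_0\le\eta+\alpha_0/4+o(1)$, a contradiction. \qed

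\section{The proofs of Theorem \ref{main} and Theorem \ref{density}}
{\it Proof of Theorem} \ref{main}. It suffices to treat $X/2<n\le X$. Write $n=mP$, where $P$ is the largest prime factor. The proportion of squarefree $n$ whose $m$ violates $\Omega$ has an upper limit which tends to zero with $\delta$. This is because $n/\varphi(n)$ has bounded mean, and because the normalized logarithms of the two largest prime factors have an absolutely continuous limit law \cite{Billingsley}. Fix $\delta$ so that this proportion is at most $\epsilon/4$.

Each remaining $n$ has probability $\gg\delta/X$ in the model of Section 5.1. So it is enough to prove, for any $\epsilon_1>0$, that there is a $\kappa>0$ with
$$\mathbb P\big(\Omega\text{ holds and }\zeta(mP,X^\kappa)>2\epsilon_1\big)\le4\epsilon_1.$$

Take $C_0$ from Proposition \ref{kernel} with $M=1$ and $\eta=\delta\epsilon_1/6$. Apply Lemma \ref{pattern} to ${\cal F}$, with failure probability $\epsilon_1$ and all intervals below $X^{\delta/2}$. On $\Omega$, outside an event of probability $3\epsilon_1$, the integer $n_0=lq_1q_2P$ is $(1,\eta)$-robust. Hence $\zeta(n_0,0)\le\epsilon_1$.

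Let $\gamma$ be the least of the exponents $\gamma_j$ in this application. Then $m(X^\gamma)\mid l$. So $mP$ is obtained from $n_0$ by adjoining at most $1/\gamma$ primes, among them $q_3$ and $q_4$. Apply Proposition \ref{insert}, with $\gamma\epsilon_1$ in place of $\epsilon$, to each of them in turn. Since $\zeta(\cdot,0)\le\zeta(\cdot,X^\kappa)$, we obtain $\zeta(mP,X^\kappa)\le2\epsilon_1$. \qed\\

\noindent{\it Proof of Theorem} \ref{density}. Let $r(n)$ be the product of the primes dividing $n$, so that $\Phi_n(x)=\Phi_{r(n)}(x^{n/r(n)})$. The $n\le X$ with $n/r(n)>B$ account for $O(X^2/B)$ non-zero coefficients. Apply Theorem \ref{main} to $r(n)$ for each of the other values of $n/r(n)$, and let $B\to\infty$. For fixed $T\ge0$, the number of pairs with $|a_n(t)|>T$ is thus
$$\sum_{n\le X}\varphi(r(n))+o(X^2)\sim\frac{X^2}2\prod_p\Big(1-\frac1p\Big)\Big(1+\frac1{p+1}\Big).$$
The product is the mean value of the multiplicative function $\varphi(r(n))/n$. The total number of pairs is asymptotic to $\frac12X^2\prod_p(1-p^{-2})$, and the quotient is $\prod_p(1-(p+1)^{-2})$. \qed\\

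\noindent{\tt Remark}. In Theorem \ref{main}, $\kappa$ must tend to zero with $\epsilon$. For primes $p,P>m$, (\ref{one}) and (\ref{four}) give
$$A(mP)\le mA(m)H(m)\le2mA(mp).$$
Apply the upper bound of Theorem \ref{maier} to the integers $mp$ with $X^{\gamma/2}<m\le X^\gamma$ and $m<p\le m^2$. It yields an absolute $C$ such that the squarefree $m$ in this range with $A(m)H(m)\le m^C$ have $\sum1/m\gg\gamma\log X$. So for every small $\gamma>0$, a positive proportion of the squarefree $n=mP\le X$ have $A(n)\le n^{O(\gamma)}$.

\end{document}
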